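# A short proof that the falsification by fellow traveler property implies geodesic autostackability

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeClerk proved that a group with the falsification by fellow traveler property has a length non-increasing, end-normal, synchronously regular convergent prefix-rewriting system, and is geodesically autostackable. We obtain both conclusions directly from one lemma about the map sending a word to its least fellow traveler.

## 1. Introduction

Neumann and Shapiro [NS] introduced the falsification by fellow traveler property (FFTP) and showed that it makes the language of geodesics regular. Elder [E] showed that it implies almost convexity. More recently, Asencio-Martín and López-Larios [AL] showed that it makes the shortlex normal forms regular. Autostackability is due to Brittenham, Hermiller and Holt [BHH], and its geodesic refinement comes from Brittenham and Hermiller [BH].

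We give a new proof of the main theorem of DeClerk [D, Theorem D], stated here with an explicit bound. Definitions are in Section 2.

**Theorem.** *Let $A$ be a finite inverse-closed generating set of a group $G$, and suppose that $(G,A)$ has FFTP with constant $k$. Then:*

**(a)** *$G$ has a length non-increasing, end-normal, synchronously regular convergent prefix-rewriting system over $A$.*

**(b)** *$G$ is geodesically autostackable over $A$, with the same normal forms and with flow paths of length at most $12k+7$.*

**The previous proof.** To my knowledge, the only earlier proof is the one in [D]. It has five stages.

1. It builds a convergent system from fellow traveling pairs of words.
2. It prunes this system through $3|A|$ recursively defined languages to make it end-normal.
3. It converts the result into a bounded system [D, Theorem A]. This is the longest stage. It needs an induction on weights, pumping arguments, and auxiliary well-founded orders on edges and on words.
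4. It applies the equivalence between bounded regular systems and autostackability [BHH, Theorem 5.3].
5. It re-examines the last two constructions to verify the geodesic condition [D, Theorem C].

**What is new.** The contribution is the proof. We work with a single function $f$, which sends a word to its least fellow traveler. A two-sided inequality shows that if $u$ is geodesic and $a$ is a letter, then $f(ua)$ already has the length and the last letter of its normal form. This fact has two consequences.

- The rules $w\to f(w)$ are convergent and end-normal as they stand. This replaces stages 1 and 2.
- A flow function can be written down from $f$, and it moves every non-tree edge into the tree or into a smaller ball. This one estimate gives both termination and the geodesic condition, and replaces stages 3–5.

No bounded rewriting system is needed. The only result we quote is the textbook closure of regular relations under first-order operations. We do not reprove Theorems A–C of [D], which also apply to pairs $(G,A)$ without FFTP.

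**Borrowed ideas.** The reverse shortlex order, the device of appending the inverse of the desired last letter, and the shape of the detour in Section 5 all appear in [D]. It is also remarked there that a multiple of $k$ can replace the pumping constant. Crossing between fellow travelers to stay inside a ball is the idea behind Elder's proof of almost convexity [E, Proposition 1]. Word-difference automata, and the selection of least words by a first-order formula, are standard in the theory of automatic groups [ECH+].

## 2. Definitions

The properties in the Theorem are defined as in [D].

**Words.** Let $\Gamma$ be the Cayley graph of $(G,A)$, with metric $d$, and put $|g|=d(1,g)$. A word $w\in A^*$ has length $\ell(w)$. It labels a path from $1$, and we also write $w$ for the endpoint of this path when no confusion can arise. We write $u=_G v$ for equality in $G$. The empty word is $\lambda$, and $\operatorname{last}(w)$ is the last letter of $w$, with $\operatorname{last}(\lambda)=\lambda$.

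Let $w(j)$ be the prefix of $w$ of length $\min(j,\ell(w))$, and put
$$D(u,v)=\max_{j\ge 0}\, d\big(u(j),v(j)\big).$$
Then $D$ is symmetric, satisfies the triangle inequality, and has $D(w,wa)\le 1$ for $a\in A$.

The pair $(G,A)$ has **FFTP** with constant $k\in\mathbb N$ if for every non-geodesic word $u$ there is a shorter word $v=_G u$ with $D(u,v)\le k$.

**Regular relations.** A relation on words is **synchronously regular**, or just **regular**, if it is recognized by a finite automaton that reads the words in parallel, the shorter ones being padded at the end with a symbol $\diamond$. Examples are $\ell(x)=\ell(y)$ and, for a fixed word $s$, the relations $x=s$ and $y=xs$. We use the following standard fact [ECH+, §1.4].

> **Closure.** A relation defined from regular relations using "and", "or", "not" and quantifiers over words is regular.

**Prefix-rewriting.** A set $R\subseteq A^*\times A^*$ of rules allows the rewritings $xz\to yz$ for $(x,y)\in R$ and $z\in A^*$. A word is *irreducible* if it cannot be rewritten. The set $R$ is a **convergent prefix-rewriting system** for $G$ if:

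- the equations $x=y$, for $(x,y)\in R$, present $G$ as a monoid;
- there is no infinite chain of rewritings;
- each element of $G$ has exactly one irreducible representative, called its normal form.

It is **length non-increasing** if $\ell(y)\le\ell(x)$ for every rule $(x,y)$. It is **end-normal** if, for every rule $(ua,y)$ with $u$ irreducible and $a\in A$, the word $y$ has the same last letter as its normal form.

**Flow functions.** Let $T$ be a spanning tree of $\Gamma$. The normal form of $g$ with respect to $T$ is the label of the non-backtracking path in $T$ from $1$ to $g$. A directed edge is a *tree edge* if its underlying undirected edge lies in $T$.

A **regular bounded flow function** assigns to each directed edge $e$ a path $\Phi(e)$, with the same initial and terminal vertices as $e$, so that:

- **(F1)** $\Phi(e)=e$ for every tree edge $e$;
- **(F2)** the lengths of the paths $\Phi(e)$ are bounded;
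- **(F3)** there is no infinite sequence $e_1,e_2,\dots$ of non-tree edges with each $e_{j+1}$ on $\Phi(e_j)$;
- **(F4)** the set of triples (normal form of the initial vertex of $e$, label of $e$, label of $\Phi(e)$) is regular.

For an edge $e$ from $g$ to $h$, put $\alpha(e)=\frac12(|g|+|h|)$. The group $G$ is **geodesically autostackable** over $A$ if there are such $T$ and $\Phi$ for which all normal forms are geodesic and

- **(F5)** $\alpha(e')<\alpha(e)$ whenever $e'$ lies on $\Phi(e)$ and $\Phi(e')\ne e'$.

## 3. The least fellow traveler

From now on $(G,A)$ has FFTP with constant $k$, and $K=4k+2$.

Fix a total order on $A$. Order words first by length, and compare words of equal length at the *last* position where they differ. This is a well-order $<$ on $A^*$ with two evident properties:

- **(O1)** If $x<y$, then $xz<yz$ for every word $z$.
- **(O2)** The words with a given length and a given last letter form an interval.

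Let $\operatorname{nf}(w)$ be the least word equal to $w$ in $G$, and let $N$ be the set of these least words. They are geodesic, and $N$ is prefix-closed by (O1).

Write $w\sim v$ if $w=_G v$ and $D(w,v)\le K$. Define
$$f(w)=\min\{v : w\sim v\}.$$
Since $w\sim w$, we have $\operatorname{nf}(w)\le f(w)\le w$.

**Lemma.**

1. *The relation $v=f(w)$ is regular.*
2. *If $u$ is geodesic and $a\in A$, then $f(ua)$ is geodesic and has the same last letter as $\operatorname{nf}(ua)$.*

*Proof.* (1) The relation $\sim$ is recognized by the usual word-difference automaton. Its states are the $g\in G$ with $|g|\le K$, and $1$ is the initial state and the only accepting state. On reading $(a,b)$ it moves from $g$ to $a^{-1}gb$, with $\diamond$ interpreted as $1$, and it rejects if this element is not a state.

The relation $<$ is also regular: regard $\diamond$ as smaller than every letter, and remember the comparison at the latest position where the two words differ. By Closure, the following relation is regular:
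$$v=f(w)\iff w\sim v\ \text{ and there is no } v' \text{ with } w\sim v' \text{ and } v'<v.$$

(2) If $ua=_G1$, then $\ell(u)\le1$. Hence $ua\sim\lambda$, and $f(ua)=\lambda=\operatorname{nf}(ua)$.

Otherwise write $\operatorname{nf}(ua)=zb$ with $b\in A$. The geodesics $u$ and $zb$ end at distance at most $1$ from each other, so $\ell(u)\le\ell(z)+2$. Thus the word $uab^{-1}$ equals the geodesic $z$ in $G$ and has length at most $\ell(z)+4$. At most four applications of FFTP therefore give a geodesic $y=_G z$ with $D(uab^{-1},y)\le4k$. Now $yb=_G ua$ and
$$D(ua,yb)\le D(ua,uab^{-1})+D(uab^{-1},y)+D(y,yb)\le 1+4k+1=K.$$
So $ua\sim yb$, and consequently
$$zb\ \le\ f(ua)\ \le\ yb .$$
The outer words both have length $\ell(z)+1$ and end in $b$. By (O2), the same holds for $f(ua)$. ∎

## 4. Proof of (a)

Let
$$R=\{(w,f(w)) : w\in A^*,\ f(w)\ne w\}.$$
This relation is regular by the Lemma. Every rule has $f(w)<w$, so $R$ is length non-increasing. By (O1), every rewriting decreases a word in the well-order, so there is no infinite chain of rewritings.

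We claim that the irreducible words are exactly the words of $N$. Since $N$ is prefix-closed and $f$ fixes its words, these words are irreducible. For the converse we use induction on length, starting from $\lambda\in N$. Let $ua$ be irreducible, with $a\in A$. Then $f(ua)=ua$, and $u$ is irreducible, so $u\in N$ by induction. By the Lemma, $\operatorname{nf}(ua)=za$ for some word $z$. Here $z\in N$ and $z=_G u$, so $z=u$. Hence $ua\in N$, which proves the claim.

The rules hold in $G$, so every word $w$ rewrites to $\operatorname{nf}(w)$. It follows that the rules present $G$ as a monoid and that $R$ is convergent. End-normality is part (2) of the Lemma. ∎

The claim also shows that $N$ is regular, since it is the complement of $\{w: f(w)\neq w\}\,A^*$.

## 5. Proof of (b)

The set $N$ is prefix-closed and contains exactly one word for each element of $G$. Its paths therefore form a spanning tree $T$, whose normal forms are the geodesic words of $N$. For $u\in N$ and $a\in A$, the edge leaving the vertex $u$ with label $a$ is a tree edge exactly when
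$$ua\in N\quad\text{or}\quad \operatorname{last}(u)=a^{-1}. \tag{1}$$
On tree edges set $\Phi(e)=e$, which gives (F1).

**The flow.** Let $e$ be a non-tree edge, leaving $u\in N$ with label $a$. Put
$$v=f(ua),\qquad n=\ell(u),\qquad m=\ell(v).$$
By the Lemma, $v$ is geodesic. So the endpoints of $e$ lie at distances $n$ and $m$ from $1$, and $|n-m|\le1$.

Cut both words at position $i=\max(0,n-K)$, which is at most $\min(n,m)$:
$$u=ps,\qquad v=qt,\qquad \ell(p)=\ell(q)=i .$$
Then $\ell(s)\le K$ and $\ell(t)\le K+1$. Since $psa=_G qt$, the word
$$c=\operatorname{nf}(sat^{-1})=\operatorname{nf}(p^{-1}q)$$
labels a geodesic from $p$ to $q$. Since $ua\sim v$, we have $\ell(c)\le K$.

Define $\Phi(e)$ to be the path from $u$ with label
$$s^{-1}\,c\,t .$$
It runs back along $u$, crosses to $v$, and follows $v$ to the terminal vertex of $e$. Its length is at most $3K+1=12k+7$, which gives (F2).

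**Descent.** Put $r=\max(n,m)$, so that $\alpha(e)\ge r-\frac12$. We check that every edge of $\Phi(e)$ either is a tree edge or has both endpoints in the ball $B=\{g:|g|\le r-1\}$.

- *The part $s^{-1}$.* It retraces the path of $u\in N$, so it consists of tree edges.
- *The part $c$.* If $i=0$, it is empty. Otherwise $p$ and $q$ lie at distance $n-K$ from $1$. Each vertex of this part is within $K/2$ of $p$ or $q$, so its distance from $1$ is at most $n-K/2\le r-1$.
- *The part $t$.* It is a terminal segment of the geodesic $v$, so all its vertices except the last lie in $B$. Its last edge, if it has one, has the same terminal vertex as the last edge of $\operatorname{nf}(ua)$, and the same label by the Lemma. So it is a tree edge.

Thus every non-tree edge $e'$ on $\Phi(e)$ satisfies
$$\alpha(e')\le r-1<\alpha(e).$$
Together with (F1), this gives (F5). It also gives (F3), because $2\alpha$ takes values in the non-negative integers.

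**Regularity.** The label $s^{-1}\operatorname{nf}(sat^{-1})\,t$ depends only on the triple $(a,s,t)$. There are finitely many triples with $\ell(s)\le K$ and $\ell(t)\le K+1$. Fix one. The construction produces it from a word $u$ exactly when $u\in N$, condition (1) fails, and there are words $p,q$ with
$$u=ps,\qquad f(ua)=qt,\qquad \ell(p)=\ell(q),\qquad \big(\ell(s)=K\ \text{ or }\ p=\lambda\big).$$
By the Lemma and Closure, these words $u$ form a regular language $U_{a,s,t}$. Likewise, for each $a$, the words $u\in N$ satisfying (1) form a regular language $U_a$. The set of triples in (F4) is the finite union
$$\bigcup_{a}\ U_a\times\{a\}\times\{a\}\quad\cup\quad\bigcup_{a,s,t}\ U_{a,s,t}\times\{a\}\times\{s^{-1}\operatorname{nf}(sat^{-1})\,t\},$$
so it is regular. This gives (F4) and completes the proof of the Theorem. ∎
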